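# Rack and quandle extensions are Ext groups, and they all split only for free objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson classified the abelian extensions of a rack or quandle $X$ by a group of factor sets. We prove that this group is $\operatorname{Ext}^1(\Omega_X,-)$ in the category of $X$-modules, for an explicit module $\Omega_X$. More generally, the standard complex is a free resolution of $\Omega_X$, so rack and quandle cohomology are derived functors in all degrees. This confirms a suggestion of Andruskiewitsch and Graña. It also extends Szymik's comparison with Quillen cohomology from trivial to arbitrary coefficients, and shows that all higher Alexander–Beck modules vanish. Finally we prove a Stallings–Swan theorem: a rack or quandle is free if and only if all its abelian extensions split.

## 1. Introduction

A *rack* is a set $X$ with an operation $(x,y)\mapsto x^y$ such that each map $x\mapsto x^y$ is bijective, with inverse $x\mapsto x^{\bar y}$, and $(x^y)^z=(x^z)^{y^z}$. It is a *quandle* if $x^x=x$ for all $x$. We assume $X\neq\emptyset$. The associated group
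$$G=\operatorname{As}(X)=\langle e_x\ (x\in X)\mid e_{x^y}=e_y^{-1}e_xe_y\rangle$$
acts on $X$ on the right by $xe_y=x^y$, and $e_{xg}=g^{-1}e_xg$. Each $e_x$ has infinite order, because sending all generators to $1$ defines a homomorphism $G\to\mathbb Z$.

Each theorem below has a rack case and a quandle case. In the quandle case, modules, extensions and free objects are those of the category of quandles, and cochains are normalised.

### Previous results

- Jackson [J1] defined $X$-modules and identified them with Beck modules. He classified extensions of $X$ by a module $A$ by a group of factor sets, denoted $\operatorname{Ext}(X,A)$ or $\operatorname{Ext}_Q(X,A)$. This is the group $H^2(X;A)$ below.
- Andruskiewitsch and Graña [AG, §4] defined cohomology in all degrees with coefficients in modules over their rack algebra. They wrote: "We think that this cohomology can be computed by some cohomology theory in the category of modules over $X$." Jackson [J2] extended the definition to all modules by means of a *standard complex* of free modules, which he proved to be a chain complex.
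- Szymik [S2] proved that rack and quandle cohomology agree with Quillen cohomology, up to a shift, for *trivial* coefficients. His proof uses the computations for free racks and quandles in [FRS, FGG].
- Szymik [S1] studied the module that represents derivations, which also appears in Miller's note [Mi]. For a knot quandle he called it the *Alexander–Beck module*, and proved that it is free only for the unknot. In the introduction to [S2] he asked whether its derived functors classify knots.

### New results

Let $\Omega_X$ be the module with fibre $\mathbb ZG\,t_x\cong\mathbb ZG$ at each $x\in X$ and structure maps
$$\phi_{x,y}(m\,t_x)=me_y\,t_{x^y},\qquad \psi_{y,x}(m\,t_y)=m(1-e_y)\,t_{x^y}.$$
We put $H^1(X;A)=\operatorname{Der}(X,A)$, without dividing by the base-point-dependent principal derivations of [AG, J2]. For $n\ge2$, $H^n(X;A)$ has its usual meaning.

**Theorem A.** *For every rack or quandle $X$, the standard complex $\cdots\to F_3\to F_2\to F_1$ is a free resolution of $\Omega_X$. Hence, naturally in the $X$-module $A$,*
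$$H^{n+1}(X;A)\cong\operatorname{Ext}^n(\Omega_X,A)\qquad(n\ge0).$$

The case $n=0$ computes the Alexander–Beck module. The case $n=1$ identifies Jackson's extensions with short exact sequences of modules. In general, $H^{n+1}(X;A)$ classifies $n$-fold Yoneda extensions of $\Omega_X$ by $A$. We also prove the corresponding theorem over the algebras of [AG] (Theorem A′ in §4).

**Theorem B.** *For every rack or quandle $X$ and every $X$-module $A$, Quillen cohomology satisfies $D^n(X;A)\cong H^{n+1}(X;A)$ for all $n\geq 0$. The cotangent complex of $X$ has homology $\Omega_X$ in degree $0$ and no homology in positive degrees.*

In particular, all higher Alexander–Beck modules of every knot are zero, so they add no information to the zeroth one.

For a commutative ring $k$, call a module *$k$-linear* if its fibres are $k$-modules and its structure maps are $k$-linear.

**Theorem C.** *Let $X$ be a rack or quandle of any cardinality, and let $k$ be any nonzero commutative ring. The following are equivalent.*

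1. *$X$ is free.*
2. *$H^n(X;A)=0$ for all $n\ge2$ and all $X$-modules $A$.*
3. *Every extension of $X$ by a $k$-linear module splits.*
4. *$k\otimes\Omega_X$ is projective among $k$-linear modules.*

This is the analogue of the Stallings–Swan theorem for groups. Here the criterion is independent of $k$. For groups it is not, since finite groups have rational cohomological dimension zero.

The proofs of Theorems A and B are elementary and do not use [FRS, FGG]. Theorem C uses the almost stability theorem of Dicks and Dunwoody.

## 2. Modules

An *$X$-module* [J1] consists of abelian groups $A_x$, isomorphisms $\phi_{x,y}:A_x\to A_{x^y}$ and homomorphisms $\psi_{y,x}:A_y\to A_{x^y}$ such that
$$\phi_{x^y,z}\phi_{x,y}=\phi_{x^z,y^z}\phi_{x,z},\qquad
\phi_{x^y,z}\psi_{y,x}=\psi_{y^z,x^z}\phi_{y,z},$$
$$\psi_{z,x^y}=\phi_{x^z,y^z}\psi_{z,x}+\psi_{y^z,x^z}\psi_{z,y}.$$
A quandle module also satisfies $\phi_{x,x}+\psi_{x,x}=1$. Modules form an abelian category in which exactness is tested fibrewise.

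We first rewrite these axioms; compare [S1, §5]. A *graded $G$-module* is a right $G$-module $A=\bigoplus_{x\in X}A_x$ with $A_xg=A_{xg}$. The operators $\tau_x$ below are also written on the right.

**Lemma 1.** *An $X$-module is the same as a graded $G$-module $A$ with additive maps $\tau_x:A\to A_x$, for $x\in X$, such that*
$$\tau_x\,g=g\,\tau_{xg},\tag{M1}$$
$$\tau_y\tau_x=(1-e_y)\tau_x.\tag{M2}$$
*If $X$ is a quandle, then $A$ is a quandle module exactly when*
$$a\tau_x=a(1-e_x)\quad\text{for all }x\in X,\ a\in A_x.\tag{M3}$$

*Proof.* Put $ae_y=\phi_{x,y}(a)$ for $a\in A_x$, and $b\tau_{x^y}=\psi_{y,x}(b)$ for $b\in A_y$. The first axiom says $e_ye_z=e_ze_{y^z}$, so that $G$ acts. The second is (M1) for $g=e_z$.

With $u=y^z$ and $w=(x^y)^z=(x^z)^u$, the third axiom says
$$c\tau_w=c\tau_{x^z}e_u+c\tau_u\tau_w\qquad(c\in A_z).$$
By (M1), this reads $c\tau_u\tau_w=c(1-e_u)\tau_w$. For fixed $z$, the pair $(u,w)$ ranges over $X^2$, so this is (M2). The last assertion is immediate. ∎

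For any right $G$-module $M$, let $M^\flat=\bigoplus_{x}Mt_x$ be a sum of copies of $M$, with $Mt_x$ in degree $x$. Define
$$(mt_x)g=mg\,t_{xg},\qquad (mt_y)\tau_x=m(1-e_y)t_x.$$
Axiom (M1) holds because $ge_{yg}=e_yg$. Axiom (M2) holds because
$$(mt_z)(1-e_y)\tau_x=m\big((1-e_z)-e_y(1-e_{z^y})\big)t_x=m(1-e_z)(1-e_y)t_x=(mt_z)\tau_y\tau_x.$$
If $X$ is a quandle, (M3) holds too, since $xe_x=x$. By definition, $\Omega_X=(\mathbb ZG)^\flat$.

For a graded $G$-module $L$, put $T(L)=L\oplus L^\flat$, with $l\tau_x=lt_x$ for $l\in L$. Thus
$$T(L)_x=L_x\oplus Lt_x.$$
Axioms (M1) and (M2) hold on $L$ by the definition of $L^\flat$, so $T(L)$ is a rack module. If $X$ is a quandle, also put
$$N_x=\{lt_x-l(1-e_x):l\in L_x\}\subseteq T(L)_x.$$
The sum $N=\bigoplus_x N_x$ is $G$-stable and is killed by every $\tau_w$, so it is a submodule. The quotient $T^Q(L)=T(L)/N$ satisfies (M3).

**Lemma 2.** *The functors $T$ and $T^Q$ are left adjoint to the forgetful functors from rack modules and quandle modules, respectively, to graded $G$-modules.*

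*Proof.* The only possible extension to $T(L)$ of a graded $G$-map $\alpha:L\to A$ is $lt_x\mapsto\alpha(l)\tau_x$. It is $G$-equivariant by (M1) and commutes with every $\tau_w$ by (M2). If $A$ satisfies (M3), it kills $N$. ∎

Given a map of sets $\pi:S\to X$, let $L$ be the free $\mathbb ZG$-module on $S$, with $sg$ in degree $\pi(s)g$. Then $T(L)$, or $T^Q(L)$ in the quandle case, represents the exact functor $A\mapsto\prod_{s}A_{\pi(s)}$. It is therefore the *free module* on $S$, and it is projective.

## 3. Proof of Theorem A

### 3.1 The standard complex

For $n\ge0$, let $W_n$ be the free right $\mathbb ZG$-module on the symbols $[y_1,\dots,y_n]$ with $y_i\in X$. Thus $W_0=\mathbb ZG$. Put $W_n=0$ for $n<0$. Define $G$-linear maps $W_n\to W_{n-1}$ by
$$\partial_i[y_1,\dots,y_n]=[y_1,\dots,\widehat{y_i},\dots,y_n]-[y_1^{\bar y_i},\dots,y_{i-1}^{\bar y_i},y_{i+1},\dots,y_n]\,e_{y_i}$$
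and $\partial=\sum_{i=1}^n(-1)^{i-1}\partial_i$.

For $n\ge1$, grade $W_n$ by giving $[y_1,\dots,y_n]g$ degree $y_1g$, and let $F_n=T(W_n)$. Put $F_0=W_0^\flat=\Omega_X$. Define module maps $d:F_n\to F_{n-1}$ on the free generators by
$$d[y_1,\dots,y_n]=[y_2,\dots,y_n]\,t_{y_1}+\sum_{i=2}^n(-1)^{i-1}\partial_i[y_1,\dots,y_n].\tag{1}$$

To compare with the literature, write $(x_1,\dots,x_n)=[y_1,\dots,y_n]$, where $y_i=x_ie_{x_{i+1}}\cdots e_{x_n}$. This is a bijective change of coordinates. For $n\ge2$, formula (1) becomes
$$d(x_1,\dots,x_n)=(x_2,\dots,x_n)\tau_{y_1}+\sum_{i=2}^n(-1)^i\Big((x_1,\dots,\widehat{x_i},\dots,x_n)e_{y_i}-(x_1^{x_i},\dots,x_{i-1}^{x_i},x_{i+1},\dots,x_n)\Big).$$
Under Lemma 1, this is the differential of [J2, §5].

For quandles, the standard complex consists of free quandle modules with the same differential, and degenerate tuples are set to zero. A tuple is *degenerate* if $x_i=x_{i+1}$ for some $i$, or equivalently if $y_i=y_{i+1}$ for some $i$.

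So the cochain group $C^n(X;A)$, for $n\ge1$, consists of the functions $f$ on $X^n$ with $f(y_1,\dots,y_n)\in A_{y_1}$. In the quandle case they must vanish on degenerate tuples. The $1$-cocycles are the *derivations*:
$$f(x^y)=f(x)e_y+f(y)\tau_{x^y}.$$
These are the homomorphic sections of the semidirect product $A\rtimes X\to X$. The $2$-cocycles are Jackson's factor sets, via $\sigma_{x,y}=f(x^y,y)$.

### 3.2 Exactness for racks

Fix $x\in X$. Define an additive map $s:W_{n-1}\to W_n$ by
$$s([\mathbf y]g)=[xg^{-1},\mathbf y]\,g .$$
It sends the evident $\mathbb Z$-basis of $W_{n-1}$ bijectively to that of $(W_n)_x$. Hence
$$(F_n)_x=sW_{n-1}\oplus W_nt_x\qquad(n\ge0).\tag{2}$$

**Lemma 3.** *For $w\in W_n$ with $n\ge0$,*
$$\partial sw+s\partial w=w(1-e_x),\tag{3}$$
$$d(sw)=wt_x-s\partial w,\tag{4}$$
$$d(wt_x)=(\partial w)t_x.\tag{5}$$

*Proof.* We may take $w=[\mathbf y]g$. Put $z=xg^{-1}$. Since $z^{\bar y_i}=x(e_{y_i}g)^{-1}$, we have $\partial_{i+1}sw=s\partial_iw$ for $1\le i\le n$. So in both $\partial(sw)$ and $d(sw)$, the terms of index at least $2$ add up to $-s\partial w$. The remaining terms are, respectively,
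$$[\mathbf y](1-e_z)g=w(1-e_x)\qquad\text{and}\qquad([\mathbf y]t_z)g=wt_x.$$
This proves (3) and (4).

For $n=0$, both sides of (5) are zero. For $n\geq1$, we have
$$([y_2,\dots,y_n]t_{y_1})\tau_z=[y_2,\dots,y_n](1-e_{y_1})t_z=(\partial_1[\mathbf y])t_z.$$
Applying $\tau_z$ to (1) therefore gives $d([\mathbf y]t_z)=(\partial[\mathbf y])t_z$. Acting by $g$ gives (5). ∎

Identity (3) and the $G$-linearity of $\partial$ give $\partial^2s=s\partial^2$. As $x$ varies, the images of the maps $s$ span $W_n$ for $n\ge1$. So $\partial^2=0$ by induction on $n$.

By (2), (4) and (5), the fibre $(F_*)_x$ is identified with $W_{*-1}\oplus W_*$, with differential
$$d(u,v)=(-\partial u,\;u+\partial v).\tag{6}$$
This is the mapping cone of the identity of $(W,\partial)$. Thus $d^2=0$, and $h(u,v)=(v,0)$ satisfies $dh+hd=1$. Since $x$ was arbitrary,
$$\cdots\to F_2\to F_1\to\Omega_X\to0$$
is exact. This proves Theorem A for racks.

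### 3.3 Exactness for quandles

Let $X$ be a quandle, and let $D_n\subseteq W_n$ be the $\mathbb ZG$-span of the degenerate tuples. If $y_j=y_{j+1}$, then $\partial_j[\mathbf y]=\partial_{j+1}[\mathbf y]$, and every other $\partial_i[\mathbf y]$ lies in $D_{n-1}$. Hence $\partial D_n\subseteq D_{n-1}$. Put $\overline W=W/D$.

The standard quandle complex has terms $F_n^Q=T^Q(\overline W_n)$ for $n\ge1$. Put $F_0^Q=\Omega_X$. We show that $d$ descends along the surjections $F_n\to F_n^Q$ and that the resulting complex is exact. Both claims can be checked on the fibre at a fixed $x\in X$.

Clearly $sD_{n-1}\subseteq D_n$. So $s$ descends to $\overline W$, where (3) still holds. The surjection $(F_n)_x\to(F_n^Q)_x$ factors through
$$E_n=\overline W_{n-1}\oplus\overline W_n.$$
With differential (6), $E$ is a quotient complex of $(F_*)_x$, and it is contracted by $h$. Let $K_n$ be the kernel of $E_n\to(F_n^Q)_x$. It suffices to prove that $K$ is an exact subcomplex of $E$.

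Put $B_n=(\overline W_n)_x$ for $n\ge1$, and $B_n=0$ for $n\le0$. The map $s$ kills a basis element $[\mathbf y]g$ of $\overline W_n$ exactly when $n\ge1$ and $y_1g=x$. It sends the other basis elements to distinct basis elements. Hence
$$\ker(s:\overline W_n\to\overline W_{n+1})=B_n.\tag{7}$$
The image of $(u,v)$ in $(F_n^Q)_x$ is the class of $su+vt_x$. By the definition of $T^Q$,
$$K_n=\{(u,v):v\in B_n,\ su=-v(1-e_x)\}.$$
This formula also holds for $n=0$, where both sides vanish.

If $v\in B_n$, then (3) and (7) give $s\partial v=v(1-e_x)$. So $d(v,0)=(-\partial v,v)$ lies in $K_n$. Given any $(u,v)\in K_n$, subtracting $d(v,0)$ leaves an element of $K_n$ with second coordinate zero. By (7), such elements form the subgroup $B_{n-1}\oplus0$. Therefore
$$K_n=(B_{n-1}\oplus0)\ \oplus\ d(B_n\oplus0).$$
The second coordinate of (6) shows that $d$ is injective on $B_n\oplus0$. So $d$ maps the first summand of $K_{n+1}$ isomorphically onto the second summand of $K_n$, and it kills the second summand of $K_{n+1}$. Thus $K$ is an exact subcomplex, and Theorem A is proved. ∎

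### 3.4 Extensions

By Theorem A, the derivation $x\mapsto t_x$ induces an isomorphism $\operatorname{Hom}(\Omega_X,A)\cong\operatorname{Der}(X,A)$. The isomorphism in the next degree is equally explicit.

**Corollary 4.** *Send an exact sequence of modules $0\to A\to B\xrightarrow{p}\Omega_X\to0$ to*
$$\widetilde X=\{(b,x)\in B\rtimes X:p(b)=t_x\}.$$
*This gives a bijection from equivalence classes of such sequences to equivalence classes of extensions of $X$ by $A$.*

*Proof.* Since $x\mapsto t_x$ is a derivation, $\widetilde X$ is a subrack of $B\rtimes X$. With $A$ acting by translation, it is an extension of $X$ by $A$. Choose $b_x\in B_x$ with $p(b_x)=t_x$. The corresponding factor set is $b_xe_y+b_y\tau_{x^y}-b_{x^y}$. As a $2$-cochain, this is the composite $F_2\to F_1\to B$, where the second map is $[x]\mapsto b_x$. That is the cocycle representing the sequence in $\operatorname{Ext}^1(\Omega_X,A)$. Now apply Theorem A and the classification by factor sets [J1]. ∎

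## 4. The algebras of Andruskiewitsch and Graña

A module in the sense of [AG] is a single abelian group $A$ with an $X$-module structure on the constant family $A_x=A$. A morphism is a single additive map. These objects are the right modules over a ring $\Lambda$, which is the rack algebra, or quandle algebra, of [AG] up to left–right conventions. This category differs from Jackson's, so a further argument is needed.

Let $U$ be the preadditive category with object set $X$, presented by the arrows $\phi_{x,y}^{\pm1}$, $\psi_{y,x}$ and the module axioms. We compose arrows from left to right, so that $X$-modules are right $U$-modules. The ring $\Lambda$ has the same presentation, with all objects identified. Applying $-\otimes_U\Lambda$ to the standard complex gives, up to these conventions and signs, the complex of free $\Lambda$-modules of [AG] in positive degrees. In the quandle case it gives the normalised version.

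**Theorem A′.** *This complex is a free resolution of $\Omega_X\otimes_U\Lambda$. Hence, for every $\Lambda$-module $A$ and every $n\ge0$,*
$$H^{n+1}(X;A)\cong\operatorname{Ext}^n_\Lambda(\Omega_X\otimes_U\Lambda,\,A).$$

*Proof.* By Theorem A, it suffices to show that $-\otimes_U\Lambda$ is exact.

The module $U(y,-)$ is free on one generator $u=1_y$ of degree $y$. By Lemma 2, $U(y,x)$ has a $\mathbb Z$-basis consisting of the elements $ug$ with $yg=x$ and the elements $ug\,t_x$ with $g\in G$. In the quandle case, the elements $ug\,t_x$ with $yg=x$ are omitted. These bases contain the identity arrows. Call the other basis elements *letters*.

The ring $\Lambda$ is presented by the letters, with one relation for each composable pair $b,b'$. The relation rewrites $bb'$ as the basis expansion of its composite in $U$, with identity arrows replaced by $1$. These rules shorten words. Their only ambiguities are the composable triples $bb'b''$, and both reductions of such a triple lead to the expansion of its composite in $U$. By the diamond lemma [Be], $\Lambda$ has a $\mathbb Z$-basis consisting of the words in which no two consecutive letters are composable.

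Let $\mathcal W_x$ be the set of these words that do not begin with a letter of source $x$, including the empty word. For each $y$, consider
$$\bigoplus_{x\in X}\ \bigoplus_{w\in\mathcal W_x}U(y,x)\longrightarrow\Lambda,\qquad (a,w)\longmapsto aw .$$
This map is a bijection on bases. The pairs $(1_y,w)$ give the words in $\mathcal W_y$, and the pairs $(b,w)$ with $b$ a letter give all the other basis words. The maps commute with left multiplication by arrows of $U$. So the left $U$-module $y\mapsto\Lambda$ is a direct sum of representable modules, and
$$A\otimes_U\Lambda\cong\bigoplus_{x\in X}\bigoplus_{w\in\mathcal W_x}A_x$$
naturally in the $X$-module $A$. This functor is exact. ∎

## 5. Proof of Theorem B

**Lemma 5.** *If $Y$ is a free rack or free quandle, then $H^n(Y;A)=0$ for every $n\ge2$ and every $Y$-module $A$.*

*Proof.* Let $S$ be a free generating set. Homomorphic sections of $A\rtimes Y\to Y$ can be prescribed arbitrarily on $S$. Thus $\operatorname{Hom}(\Omega_Y,A)=\prod_{s\in S}A_s$, so $\Omega_Y$ is free. Apply Theorem A. ∎

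We now use a double complex, as Szymik does for trivial coefficients [S2]. Let $\pi:Y_\bullet\to X$ be the cotriple resolution: $Y_0$ is free on the set $X$, and $Y_{q+1}$ is free on the set $Y_q$. The cotangent complex $\mathbb L_\bullet$ is the simplicial $X$-module with
$$\operatorname{Hom}(\mathbb L_q,A)=\operatorname{Der}(Y_q,\pi^*A),$$
and $D^n(X;A)=H^n\operatorname{Hom}(\mathbb L_\bullet,A)$; see [S2, §1]. Consider the double complex
$$C^{p,q}=C^{p+1}(Y_q;\pi^*A),\qquad p,q\ge0.$$

For fixed $q$, Lemma 5 shows that the cohomology is $\operatorname{Der}(Y_q,\pi^*A)$, concentrated at $p=0$. So the total cohomology in degree $n$ is $D^n(X;A)$.

Now fix $p$. The group $C^{p+1}(Y;\pi^*A)$ depends only on the map of sets $\pi:Y\to X$, and defines a contravariant functor on sets over $X$. This also holds for normalised cochains, since maps of sets preserve degenerate tuples. The inclusions of generators $X\to Y_0$ and $Y_q\to Y_{q+1}$ are maps of sets over $X$. They form an extra degeneracy for the augmented simplicial set $Y_\bullet\to X$. Consequently
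$$0\to C^{p+1}(X;A)\to C^{p,0}\to C^{p,1}\to\cdots$$
is exact. So the total cohomology in degree $n$ is also $H^{n+1}(X;A)$. This proves the first assertion.

The category of $U$-modules has enough injectives. For an injective module $I$ and $n>0$, Theorem A gives
$$\operatorname{Hom}(H_n\mathbb L,I)=D^n(X;I)\cong\operatorname{Ext}^n(\Omega_X,I)=0.$$
Choosing $I$ to contain $H_n\mathbb L$ shows that $H_n\mathbb L=0$. Finally, $H_0\mathbb L$ and $\Omega_X$ both represent $\operatorname{Der}(X,-)$. ∎

## 6. Proof of Theorem C

We use the following consequence of the almost stability theorem [DD1, III.8.5].

**Theorem** (Dicks–Dunwoody [DD2, Example 5.3 and Corollary 5.6]). *Let $G$ be any group, $M$ a $kG$-module, and $P\subseteq M$ a projective $kG$-submodule. If a coset $v+P$ is $G$-stable, then it is the vertex set of an oriented $G$-tree with finite edge stabilisers.*

The implication (1)⇒(2) is Lemma 5, and (2)⇒(3) follows from Jackson's classification. For (3)⇒(4), the long exact cohomology sequence shows that $\operatorname{Der}(X,-)$ is exact on $k$-linear modules. On these modules it is represented by $k\otimes\Omega_X$.

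Now assume (4), so that $\operatorname{Der}(X,-)$ preserves surjections of $k$-linear modules. We prove that $X$ is free.

Recall the standard models [FR, Jo]. The free rack on $S$ is $S\times F(S)$, where $F(S)$ is the free group. The free quandle is its quotient $\coprod_{s\in S}\langle s\rangle\backslash F(S)$. In both, $(s,g)$ represents the generator $s$ acted on by $g$.

Let $V$ be the quotient of $X$ by the equivalence relation generated by $x\sim x^x$. In the quandle case, $V=X$. Since $(xg)^{xg}=(x^x)g$ and $e_{x^x}=e_x$, the set $V$ is a $G$-set and $e_v$ is well defined for $v\in V$. We have $ve_v=v$ and $e_{vg}=g^{-1}e_vg$. The orbits of $X$ correspond bijectively to those of $V$.

Let $\omega$ be the kernel of the augmentation $kV\to k$.

**Step 1: $\omega$ is a projective $kG$-module.** Let $M$ be a $kG$-module. A derivation into $M^\flat$ is a function $f:X\to M$ with
$$f(x^y)=f(x)e_y+f(y)(1-e_y).\tag{8}$$
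Taking $x=y$ shows that $f$ factors through $V$. By (8),
$$f(x^y)-f(z^y)=(f(x)-f(z))e_y,$$
so the linear extension $kV\to M$ restricts to a $kG$-linear map on $\omega$.

Conversely, any $kG$-linear map $\omega\to M$ extends to a $k$-linear map $f:kV\to M$. In $kV$ we have $(x-y)e_y=x^y-y$. Hence $f(x^y)-f(y)=(f(x)-f(y))e_y$, which is (8).

We obtain a natural surjection
$$\operatorname{Der}(X,M^\flat)\longrightarrow\operatorname{Hom}_{kG}(\omega,M).$$
The left side preserves surjections in $M$, so the right side does too. Thus $\omega$ is projective.

**Step 2: a graph of groups.** The elements of augmentation $1$ in $kV$ form a $G$-stable coset of $\omega$. Since $k\ne0$, this coset contains $V$ as a $G$-subset. By the Dicks–Dunwoody theorem, $V$ is a $G$-subset of the vertex set of a $G$-tree with finite edge stabilisers.

By Bass–Serre theory [Se, I.5], $G$ is the fundamental group of a graph of groups $\mathcal G$ with finite edge groups. Its vertex groups are the stabilisers $G_v$ of suitably chosen representatives of the vertex orbits. Let $S$ be the set of those representatives that lie in $V$. It meets each orbit of $V$ exactly once.

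**Step 3: $G$ is free on $\{e_s:s\in S\}$, and $G_s=\langle e_s\rangle$.** For $s\in S$, the element $e_s$ lies in $G_s$. It is central there, since $g^{-1}e_sg=e_{sg}$. It has infinite order, so $\langle e_s\rangle$ meets every finite subgroup trivially.

Replace each $G_s$, for $s\in S$, by $G_s/\langle e_s\rangle$, and leave the other vertex groups and all edge groups unchanged. The edge maps remain injective, so the result is a graph of groups $\mathcal G'$. The standard presentation of the fundamental group gives
$$\pi_1(\mathcal G')=G/\langle\!\langle e_s:s\in S\rangle\!\rangle.$$
This group is trivial, since every generator $e_x$ of $G$ is conjugate to some $e_s$.

The vertex and edge groups of $\mathcal G'$ embed in $\pi_1(\mathcal G')$, and $\pi_1(\mathcal G')$ surjects onto the fundamental group of the underlying graph. So all these groups are trivial, and the graph is a tree. In $\mathcal G$, therefore, $G_s=\langle e_s\rangle$ for $s\in S$, while all other vertex groups and all edge groups are trivial. Hence $G$ is the free product of the infinite cyclic groups $\langle e_s\rangle$, and
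$$V\cong\coprod_{s\in S}\langle e_s\rangle\backslash G.$$
In the quandle case, this says that the canonical map from the free quandle on $S$ to $X$ is bijective, and the proof is complete.

**Step 4: racks.** Lift each $s\in S$ to $\tilde s\in X$. These lifts represent the orbits of $X$. Fix $s$, and let $H\le\langle e_s\rangle$ be the stabiliser of $\tilde s$.

For a $kH$-module $M$, grade $M\otimes_{kH}kG$ by putting $M\otimes g$ in degree $\tilde sg$, and set every $\tau_x=0$. By Lemma 1 this is a rack module. Its derivations are the $G$-equivariant sections, and evaluation at $\tilde s$ identifies them with $M^H$.

So $M\mapsto M^H$ preserves surjections. Applying this to $kH\to k$ gives $(kH)^H\ne0$, which forces $H$ to be finite. Since $H\le\langle e_s\rangle\cong\mathbb Z$, we get $H=1$.

Thus $(s,g)\mapsto\tilde sg$ is a bijection $S\times G\to X$. By Step 3, it is the canonical map from the free rack on $S$. ∎

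As an application, we extend Szymik's unknot detection theorem [S1] to links, to projective modules, and to arbitrary coefficient rings.

**Corollary 6.** *Let $Q$ be the fundamental quandle of an oriented link in $S^3$, and let $k$ be a nonzero commutative ring. The link is trivial if and only if $k\otimes\Omega_Q$ is a projective $k$-linear quandle module.*

*Proof.* The quandle of a trivial link is free. Conversely, if $k\otimes\Omega_Q$ is projective, then $Q$ is free by Theorem C. So the link group $\operatorname{As}(Q)$ is free, and a classical link with free group is trivial [Hi, Chapter 1]. ∎
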